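\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\bm}{{\mathbf m}}
\newcommand{\bn}{{\mathbf n}}
\newcommand{\bb}{{\mathbf b}}
\newcommand{\slr}{\widehat{\mathfrak{sl}}_{r}}
\newcommand{\qbin}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ker}{Ker}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[Fermionic formulas for $(k,r)$-admissible configurations]
{Fermionic formulas for $(k,r)$-admissible configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a fermionic formula for the character of $(k,r)$-admissible
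configurations for all $k$, all $r$ and all initial conditions. This is the
character of the Feigin--Stoyanovsky type subspace $W(\Lambda)$ of an
arbitrary integrable highest weight $\slr$-module $L(\Lambda)$. The formula
is a single Gordon-type sum, with one quasi-particle for each non-constant
monomial of degree at most $k$ in $r-1$ commuting currents. It comes from a
filtration of the dual of $W(\Lambda)$ whose graded pieces are principal
ideals. As a consequence we obtain a fermionic formula without signs for the
character of every $L(\Lambda)$.
\end{abstract}

\maketitle

\section{Introduction}

Let $L(\Lambda)$ be an integrable highest weight $\slr$-module of level
$k\ge1$, with highest weight vector $v_\Lambda$. The elements $e_{i+1,1}[n]$
$(1\le i<r,\ n\in\Z)$ commute with each other. Applying polynomials in them
to $v_\Lambda$, we get the Feigin--Stoyanovsky type subspace $W(\Lambda)$.
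By a theorem of Primc \cite{P}, it has a monomial basis labelled by the
$(k,r)$-admissible configurations. These are sequences of non-negative
integers in which any $r$ consecutive entries add up to at most $k$, subject
to an initial condition determined by $\Lambda$. Bosonic formulas for their
character were given in \cite{FJLMM}. This paper is about fermionic formulas.

For $r=2$ the answer is the Andrews--Gordon sum \cite{A,FS}. Feigin, Jimbo,
Miwa, Mukhin and Takeyama \cite{FJMMT1} found a Gordon-type sum for $r=3$ and
$\Lambda=b_0\Lambda_1+(k-b_0)\Lambda_2$, and they posed the problem for
general $r$ and $\Lambda$. The other weights for $r=3$ were treated in
\cite{FJMMT2} and by Jerkovi\'c \cite{J}, whose formulas are in general
combinations of several such sums. Trup\v cevi\'c \cite{T2} treated the case
$k=1$. To our knowledge no fermionic formula was available for $k\ge2$ and
$r\ge4$. Jerkovi\'c and Primc \cite{JP} report that they could not guess one
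even for the vacuum module with $k=2$, $r=4$.

We solve the problem for all $k$, $r$ and $\Lambda$. The result, Theorem
\ref{main}, has the form
\[
\ch W(\Lambda)=\sum_{\bm}
\frac{q^{\frac12({}^t\bm A\bm-(\mathrm{diag}A)\cdot\bm)+\mathbf h\cdot\bm}}
{\prod_v(q)_{m_v}}\;z^{\sum_v m_vv},\qquad (q)_n=\prod_{j=1}^n(1-q^j).
\]
Here $v$ runs over the non-zero vectors in $\Z_{\ge0}^{r-1}$ with
$v_1+\dots+v_{r-1}\le k$. The symmetric matrix $A$ and the vector $\mathbf h$
have explicit non-negative integer entries, and both depend on $\Lambda$.
Passing to a limit, we get a formula of the same kind for $\ch L(\Lambda)$
(Corollary \ref{full}). Positive fermionic formulas for $\ch L(\Lambda)$ were
known for special weights \cite{G,HKKOTY,AKS}, while the formula of
\cite{AKS} for a general weight involves an inverse Kostka matrix.

Let us describe the method. As in \cite{FS,FJMMT1}, we realize
$W(\Lambda)^*$ as a space of polynomials, filter it by evaluation on
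diagonals, and produce elements of the graded pieces from $k$ copies of the
level one vertex operators. The quasi-particles in \cite{FJMMT1,JP} are the
powers of a single current. We use all monomials in the currents. (Arc spaces
of toric varieties have been studied through filtrations by monomials in
\cite{DFMM}.) Three things are then needed.

First, we must decide how to distribute the factors of a monomial among the
$k$ copies. We arrange the copies on a circle, write the factors in cyclic
order, and rotate until a certain cylindric diagram has an empty row. This is
what makes a single sum possible for every $\Lambda$. Second, the resulting
vertex operators are built from linearly dependent vectors, so their matrix
elements do not obviously separate the quasi-particles. We separate them by an
iterated contour integral, which was suggested by the resolution of the
diagonal in \cite{ES}. Third, we must show that these functions exhaust the
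graded pieces. This reduces to a question on polynomial interpolation in a
box, which we answer by a degree count.

The paper is organized as follows. Sections 2 and 3 recall the algebra
attached to $\Lambda$ and its dual. Section 4 defines $A$ and $\mathbf h$, and
Section 5 defines the filtration. Its graded pieces are bounded from below in
Section 6 and from above in Section 7. The fermionic formulas are stated in
Section 8. Section 9 gives a version with $q$-binomial coefficients and fewer
summation variables. In Section 10 we show that $k(r-1)$ quasi-particles do
not suffice in general, and we answer a question from \cite{FJMMT1}.

\section{Preliminaries}

\subsection{The algebra $E_\Lambda$}
Fix $k\ge1$, $r\ge2$ and integers $0\le b_0\le\dots\le b_{r-2}\le k$. We
encode $\bb=(b_0,\dots,b_{r-2})$ by the non-decreasing sequence
$(\beta_i)_{i\in\Z}$ with
\[
\beta_0=0,\qquad \beta_i=b_{i-1}\ \ (1\le i<r),\qquad \beta_{i+r}=\beta_i+k .
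\]
Put $\Lambda=\sum_{i=1}^{r}(\beta_i-\beta_{i-1})\Lambda_i$, where
$\Lambda_r=\Lambda_0$. Every dominant integral weight of level $k$ is of this
form.

Let $E=\C[e_i[-n];\,1\le i<r,\ n\ge0]$ and
$e_i(x)=\sum_{n\ge0}e_i[-n]x^n$. We call $i$ the \emph{colour}. Let
$E_\Lambda$ be the quotient of $E$ by the ideal generated by the coefficients
of all monomials of degree $k+1$ in $e_1(x),\dots,e_{r-1}(x)$ and, for
$1\le i<r$, by all monomials of degree $\beta_i+1$ in $e_1[0],\dots,e_i[0]$.

\subsection{Characters}
Let $C^{(k,r)}_{\bb}$ be the set of finitely supported sequences
$\mathbf a=(a_j)_{j\ge0}$ of non-negative integers such that
\[
a_j+\dots+a_{j+r-1}\le k\ \ (j\ge0),\qquad
a_0+\dots+a_j\le b_j\ \ (0\le j\le r-2).
\]

\begin{prop}[{\cite{P}; see \cite[Section 2.1]{FJMMT1}}]\label{primc}
The monomials $\prod_{n,i}e_i[-n]^{a_{(r-1)n+i-1}}$ with
$\mathbf a\in C^{(k,r)}_\bb$ form a basis of $E_\Lambda$. Letting $e_i[-n]$
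act on $v_\Lambda$ as $e_{i+1,1}[-n]$ gives an isomorphism
$E_\Lambda\simeq W(\Lambda)$.
\end{prop}

Give $e_i[-n]$ the weight $q^nz_i$. The character of $W(\Lambda)$ is then
\[
\chi_{k,r;\bb}(q,z)=\sum_{\mathbf a\in C^{(k,r)}_\bb}\
\prod_{n\ge0}\prod_{i=1}^{r-1}(q^nz_i)^{a_{(r-1)n+i-1}} .
\]
The substitution $q\mapsto q^{r-1}$, $z_i\mapsto q^{i-1}z$ turns it into the
two-variable character of \cite{FJMMT1}.

We write $z^{\bn}=\prod_i z_i^{n_i}$, $|\bn|=\sum_i n_i$ and
$(s)_+=\max(s,0)$. For a statement $S$, the symbol $[\![S]\!]$ is $1$ if $S$
holds and $0$ otherwise.

\section{Functional realization}

For $\bn\in\Z_{\ge0}^{r-1}$ take variables $x^{(i)}_1,\dots,x^{(i)}_{n_i}$ of
each colour $i$. Let $F_\bn$ be the space of polynomials $f$ that are
symmetric in the variables of each colour and satisfy
\begin{align}
&f=0\ \text{ if $k+1$ of the variables are equal},\label{level}\\
&f=0\ \text{ if, for some $i$, $\beta_i+1$ variables of colours $\le i$ are zero}.
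\label{initial}
\end{align}
We grade $F_\bn$ by the total degree.

\begin{prop}\label{dual}
We have $\chi_{k,r;\bb}(q,z)=\sum_\bn z^\bn\ch F_\bn(q)$.
\end{prop}

\begin{proof}
Send a homogeneous linear form $\theta$ on the component of $E$ of $z$-degree
$\bn$ to $\theta\bigl(\prod_{i,j}e_i(x^{(i)}_j)\bigr)$. This identifies the
graded dual of that component with the polynomials symmetric in each colour.
The form $\theta$ annihilates the multiples of the two families of relations
exactly when \eqref{level} and \eqref{initial} hold. Now use Proposition
\ref{primc}.
\end{proof}

\section{Quasi-particles}

\subsection{Definitions}
The elements of $\cP=\{v\in\Z_{\ge0}^{r-1};\,|v|\le k\}$ are called
\emph{types}. The type $v$ stands for the current $\prod_ie_i(x)^{v_i}$.
Put $\cP^\times=\cP\setminus\{0\}$. For $v\in\cP$ define
\begin{align*}
h(v)&=\max_{0\le i<r}(v_1+\dots+v_i-\beta_i),\\
t_i(v)&=v_1+\dots+v_i-h(v)\quad(0\le i<r),\qquad t_{i+r}(v)=t_i(v)+k,\\
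d_i(v)&=\beta_i-t_i(v).
\end{align*}
Then $h(v)\ge0$ and the sequence $t(v)$ is non-decreasing. The sequence $d(v)$
is $r$-periodic, has minimum $0$, and determines $v$.

Let $\tau(v)$ be the least $i\ge0$ with $d_i(v)=0$. We order $\cP$ totally by
declaring $v\succ w$ if the sequence
\[
(\tau,\ d_{\tau+1},\ d_{\tau+2},\ \dots,\ d_{\tau+r-1})
\]
is lexicographically larger for $v$ than for $w$. Note that $\tau(v)=0$ if and
only if $h(v)=0$, and that
\begin{equation}\label{mono}
d_i(v)\le d_i(w)\ \text{ for all }i\quad\Longrightarrow\quad v\preceq w .
\end{equation}

A \emph{word} is a $k$-periodic map $\omega:\Z\to\{0,1,\dots,r-1\}$. The word
of $v$, written $c\mapsto v(c)$, is defined by
\[
v(c)\equiv i \pmod r\quad\text{if}\quad t_{i-1}(v)<c\le t_i(v).
\]
A letter $i\ge1$ occurs $v_i$ times in each period of this word.

Let $\langle i,j\rangle=0$ if $ij=0$. Otherwise let $\langle i,j\rangle=2$ if
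$i=j$ and $\langle i,j\rangle=1$ if $i\ne j$. Put
\begin{align*}
N(v,w)&=\sum_{c=1}^k\langle v(c),w(c)\rangle,\\
\kappa(v,w)&=\#\{0\le i<r;\ t_i(v)<t_i(w)\le t_{i+1}(v)\}.
\end{align*}
The symmetric matrix $A$ is defined by
\begin{equation}\label{defA}
A_{vv}=N(v,v)=2|v|,\qquad
A_{vw}=A_{wv}=N(v,w)+\kappa(v,w)-1\quad(v\succ w).
\end{equation}

\subsection{Diagrams}
Let $p(c)=\min\{i\in\Z;\,\beta_i\ge c\}$. For a word $\omega$, let
$\hat\omega(c)$ be the integer in $[p(c),p(c)+r)$ congruent to $\omega(c)$
modulo $r$. The \emph{diagram} of $\omega$ is
\[
D(\omega)=\{(i,c)\in\Z^2;\ p(c)\le i<\hat\omega(c)\}.
\]
We call $i$ the row and $c$ the column. The diagram is invariant under
translation by $(r,k)$, and its column $c$ determines, and is determined by,
the letter $\omega(c)$. For the word of a type $v$ we have
\begin{equation}\label{diagram}
D(v)=\{(i,c);\ t_i(v)<c\le\beta_i\}.
\end{equation}
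Indeed, column $c$ of the right hand side consists of the rows $p(c)\le i<j$,
where $t_{j-1}(v)<c\le t_j(v)$. We have $j\ge p(c)$ because
$t_j(v)\le\beta_j$, and $j<p(c)+r$ because the rows congruent to $\tau(v)$ are
empty.

\begin{lem}\label{boundary}
The number of $c\in\{1,\dots,k\}$ with $v(c)\ne0$ and $\beta_{v(c)}<c$ is
$h(v)$.
\end{lem}

\begin{proof}
Write $t_i=t_i(v)$ and $a=\tau(v)$. The non-zero letters in one period are at
the positions $-h(v)=t_0<c\le t_{r-1}$. If such a $c$ is positive and carries
the letter $i$, then $c\le t_i\le\beta_i\le k$, so $c$ is not counted. Since
$t_a=\beta_a\ge0$, each of the $h(v)$ positions $t_0<c\le0$ carries a letter
$i$ with $1\le i\le a$. Then $c+k>t_r\ge t_a\ge\beta_i$, so $c+k$ is counted.
\end{proof}

\begin{lem}\label{weight}
There are integers $\wt(c,i)$ $(1\le c\le k,\ 0\le i<r)$ with $\wt(c,0)=0$ and
with the following property. Put $\wt(\omega)=\sum_{c=1}^k\wt(c,\omega(c))$,
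and let $\wt(v)$ be its value on the word of $v$. If $\omega$ is a
rearrangement of the word of $v$ different from that word, then
$\wt(\omega)>\wt(v)$.
\end{lem}

\begin{proof}
Give the cell $(i,c)$ the weight $\beta_i-c+1$. The total weight of
$D(\omega)$ modulo translation by $(r,k)$ is a sum over the columns
$1\le c\le k$ of functions of $\omega(c)$. Subtracting from each function its
value at $0$, we obtain $\wt(c,i)$.

The length of row $i$ of $D(\omega)$ minus the length of row $i-1$ is
$\#\{c;\,p(c)=i\}-\#\{c;\,\hat\omega(c)=i\}$. This does not change when the
word is rearranged. Hence row $i$ of $D(\omega)$ has $d_i(v)+s$ cells, where
$s$ does not depend on $i$. Taking $i=\tau(v)$ shows that $s\ge0$. The cells
of a row have distinct positive integer weights, and by \eqref{diagram} those
in row $i$ of $D(v)$ have the weights $1,\dots,d_i(v)$. So
$\wt(\omega)\ge\wt(v)$, with equality only if $D(\omega)=D(v)$.
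\end{proof}

\subsection{Pairs of types}\label{pairs}
For $v,w\in\cP$ and $i\in\Z/r\Z$ put
\begin{align*}
\delta_i&=d_i(v)-d_i(w)=t_i(w)-t_i(v),\\
s_i&=t_i(v)-t_{i-1}(v)+t_i(w)-t_{i-1}(w),\\
o_i&=\tfrac12(|\delta_{i-1}|+|\delta_i|-s_i)_+ .
\end{align*}
The numbers $s_i$ depend only on $v+w$, and
\begin{equation}\label{step}
|\delta_i-\delta_{i-1}|\le s_i,\qquad \delta_i-\delta_{i-1}\equiv s_i\pmod2 .
\end{equation}
So if $o_i>0$, then $\delta_{i-1}$ and $\delta_i$ are non-zero and have the
same sign.

A \emph{block} is a maximal run of cyclically consecutive indices with
$\delta_i\ne0$ in which neighbours $i-1,i$ satisfy $o_i>0$. A block is
positive or negative according to the sign of its $\delta_i$. Since
$\delta_{\tau(v)}\le0\le\delta_{\tau(w)}$, some $o_i$ is zero, so every block
has a first and a last index.

\begin{lem}\label{blocks}
The number of positive blocks is $\kappa(v,w)$, and $\kappa(v,w)\ge1$ if
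$v\succ w$. Moreover
\[
N(v,w)=|v|+|w|-\rho,\qquad\text{where}\quad
\rho=\sum_{i\in\Z/r\Z}(|\delta_i|-o_i).
\]
\end{lem}

\begin{proof}
By \eqref{diagram}, row $i$ of the symmetric difference of $D(v)$ and $D(w)$
is the interval between $t_i(v)$ and $t_i(w)$. It has $|\delta_i|$ cells, and
it shares
\[
\bigl(\max(t_{i-1}(v),t_{i-1}(w))-\min(t_i(v),t_i(w))\bigr)_+=o_i
\]
columns with row $i-1$. Hence $i$ is the last index of a positive block if and
only if $t_i(v)<t_i(w)\le t_{i+1}(v)$. If there is no positive block, then
$v\preceq w$ by \eqref{mono}.

Each column of the symmetric difference is an interval, so $\rho$ is the
number of $c\in\{1,\dots,k\}$ with $v(c)\ne w(c)$. The formula for $N$ follows
from $\langle i,j\rangle=[\![i\ne0]\!]+[\![j\ne0]\!]-[\![i\ne j]\!]$.
\end{proof}

In particular $A_{vw}\ge0$. We have $t_i(0)=0$ for $0\le i<r$, which gives the
following for $v\ne0$.
\begin{itemize}
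\item If $h(v)>0$, then $v\succ0$ and $\kappa(v,0)=1$.
\item If $h(v)=0$, then $0\succ v$, $\kappa(0,v)=1$ and $\kappa(v,0)=0$.
\end{itemize}
In both cases $A_{v0}=0$.

\begin{lem}\label{linear}
For each $v\in\cP^\times$ there are integers $\gamma_v(c,i)$, with
$\gamma_v(c,0)=0$, such that $\gamma_v(w):=\sum_{c=1}^k\gamma_v(c,w(c))$
satisfies
\[
\gamma_v(w)=\kappa(v,w)-1\qquad\text{for all }w\in\cP^\times
\text{ with }w\preceq v.
\]
Thus $\gamma_v(v)=-1$, and $\gamma_v(w)\ge0$ for non-zero $w\prec v$.
\end{lem}

\begin{proof}
We have
\begin{equation}\label{euler}
\kappa(v,w)=\sum_{i=0}^{r-1}
\Bigl([\![t_i(v)<t_i(w)]\!]-[\![t_{i+1}(v)<t_i(w)]\!]\Bigr).
\end{equation}
By \eqref{diagram}, the condition $c\le t_i(w)$ is equivalent to
$\hat w(c)\le i$, which depends only on the letter $w(c)$. So
$\kappa(v,w)-\kappa(v,0)$ is a sum of the required form. This settles the case
$h(v)>0$. If $h(v)=0$, then every non-zero $w\preceq v$ has $h(w)=0$, and
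hence $w(1)\ne0$. In this case we take
$\gamma_v(w)=\kappa(v,w)-[\![w(1)\ne0]\!]$.
\end{proof}

\section{Gordon filtration}

Let $\bm=(m_v)_{v\in\cP^\times}$ be a vector of non-negative integers with
$\sum_vm_vv=\bn$. We regard it as a list $v^1\succeq\dots\succeq v^M$ of
\emph{particles} in which the type $v$ occurs $m_v$ times. Give the $j$-th
particle a variable $\zeta_j$, its \emph{position}. Let $\cS_\bm$ be the ring
of polynomials in $\zeta_1,\dots,\zeta_M$ that are symmetric in the positions
of particles of the same type. Define
\[
\varphi_\bm:F_\bn\longrightarrow\cS_\bm
\]
by setting $v^j_i$ of the variables of colour $i$ equal to $\zeta_j$, for all
$i$ and $j$.

Put $\wt(\bm)=\sum_vm_v\wt(v)$. We write $\bm'>\bm$ if either
\begin{itemize}
\item $\wt(\bm')>\wt(\bm)$, or
\item $\wt(\bm')=\wt(\bm)$, and $m'_v<m_v$ for the largest type $v$ with
$m'_v\ne m_v$.
\end{itemize}
This total order is invariant under addition. Set
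\[
\Gamma_\bm=\bigcap_{\bm'>\bm}\Ker\varphi_{\bm'}\subset F_\bn ,
\]
where $\bm'$ runs over the vectors with the same $\bn$. These subspaces form a
finite filtration of $F_\bn$. The intersection of all the kernels is zero,
since $\varphi_\bm$ is injective when every particle has $|v|=1$. Therefore
\begin{equation}\label{decomp}
\ch F_\bn=\sum_\bm\ch\varphi_\bm(\Gamma_\bm).
\end{equation}

In the next two sections we show that
$\varphi_\bm(\Gamma_\bm)=G_\bm\cS_\bm$, where
\[
G_\bm=\prod_j\zeta_j^{h(v^j)}\prod_{i<j}(\zeta_i-\zeta_j)^{A_{v^iv^j}} .
\]
Note that $G_\bm\in\cS_\bm$, because the $A_{vv}$ are even.

\section{Construction of functions}

\begin{prop}\label{lower}
We have $G_\bm\cS_\bm\subset\varphi_\bm(\Gamma_\bm)$.
\end{prop}

\begin{proof}
Fix a homogeneous $g\in\cS_\bm$. We construct $f\in\Gamma_\bm$ such that
$\varphi_\bm(f)$ is a non-zero multiple of $G_\bm g$.

\emph{Step 1: the function $f$.}
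For $1\le c\le k$ and $1\le i<r$ put $n_{c,i}=\#\{j;\,v^j(c)=i\}$. A
\emph{distribution} $Y$ is a splitting of the variables of each colour $i$
into sets $Y_{1,i},\dots,Y_{k,i}$ with $|Y_{c,i}|=n_{c,i}$. We say that the
elements of $Y_{c,i}$ lie in column $c$. Put
\[
\Phi(Y)=\prod_{c=1}^k\Biggl(\ \prod_i\prod_{\{x,x'\}\subset Y_{c,i}}(x-x')^2
\ \prod_{i<j}\prod_{\substack{x\in Y_{c,i}\\ x'\in Y_{c,j}}}(x-x')
\ \prod_{i:\,\beta_i<c}\ \prod_{x\in Y_{c,i}}x\Biggr).
\]
This is a product of $k$ matrix elements of level one vertex operators. Put
\[
K_v(\xi)=\prod_{c,i}\prod_{x\in Y_{c,i}}(\xi-x)^{\gamma_v(c,i)}
\]
and
\begin{multline*}
\Psi(Y)=\oint\!\cdots\!\oint g(\xi_1,\dots,\xi_M)\prod_{j}K_{v^j}(\xi_j)
\prod_{i<j}(\xi_j-\xi_i)^{-\gamma_{v^j}(v^i)}\\
\times\prod_{\substack{i<j\\ v^i=v^j}}(\xi_i-\xi_j)\
\prod_j\frac{d\xi_j}{2\pi\sqrt{-1}},
\end{multline*}
where the contours are circles with $\max|x|<|\xi_1|<\dots<|\xi_M|$. As a
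function of the variables $x$, the integral is entire and homogeneous, so it
is a polynomial. It is symmetric in each set $Y_{c,i}$. Define
\[
f=\sum_Y\Phi(Y)\Psi(Y).
\]

The polynomial $f$ is symmetric in each colour. If $k+1$ variables are equal,
two of them lie in the same column, and $\Phi(Y)=0$. Suppose that $\beta_i+1$
variables of colours $\le i$ are zero. Then either two of them lie in the same
column, or one of them lies in a column $c>\beta_i$. Again $\Phi(Y)=0$. Hence
$f\in F_\bn$.

\emph{Step 2: the surviving distributions.}
Let $\bm'\ge\bm$ consist of the particles $w^1\succeq w^2\succeq\cdots$, with
distinct positions $\zeta_1,\zeta_2,\dots$. A distribution $Y$ contributes to
$\varphi_{\bm'}(f)$ only if the variables of each particle lie in distinct
columns. Recording their colours, we get for the $l$-th particle a
rearrangement $\omega^l$ of the word of $w^l$. By Lemma \ref{weight},
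\[
\wt(\bm')\le\sum_l\wt(\omega^l)=\sum_{c,i}n_{c,i}\wt(c,i)=\wt(\bm).
\]
So $\varphi_{\bm'}(f)=0$ if $\wt(\bm')>\wt(\bm)$. If $\wt(\bm')=\wt(\bm)$,
then each $\omega^l$ is the word of $w^l$, and consequently
\[
K_v(\xi)=\prod_l(\xi-\zeta_l)^{\gamma_v(w^l)} .
\]

\emph{Step 3: the integral.}
Suppose that $\wt(\bm')=\wt(\bm)$. Since $\bm'\ge\bm$, all the types $w^l$ are
$\preceq v^1$. We integrate over $\xi_1$ first. By Lemma \ref{linear}, the
only possible poles inside its contour are simple poles at the points
$\zeta_l$ with $w^l=v^1$. The residue of $K_{v^1}$ at such a point is
\[
\prod_{l'\ne l}(\zeta_l-\zeta_{l'})^{\kappa(v^1,w^{l'})-1}.
\]
After the substitution $\xi_1=\zeta_l$, the factor
$(\xi_j-\xi_1)^{-\gamma_{v^j}(v^1)}$ cancels the contribution of the $l$-th
particle to $K_{v^j}(\xi_j)$, for every $j\ge2$. We are left with an integral
of the same form, in which one particle of type $v^1$ has been removed from
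both lists and the polynomial part of the integrand has been evaluated at
$\xi_1=\zeta_l$. We continue with $\xi_2,\xi_3,\dots$.

If $\bm'>\bm$, then $w^j\prec v^j$ at the first index $j$ where the lists
differ. The integrand then has no pole inside the contour of $\xi_j$, so
$\Psi(Y)=0$. Together with Step 2 this shows that $f\in\Gamma_\bm$.

If $\bm'=\bm$, we get one term for each type-preserving permutation of the
particles. The product of the $\xi_i-\xi_j$ over $v^i=v^j$ cancels the
exponents $\kappa(v,v)-1=-1$. All terms are therefore equal, and
\[
\Psi(Y)=\prod_v m_v!\cdot g(\zeta)
\prod_{v^i\succ v^j}(\zeta_i-\zeta_j)^{\kappa(v^i,v^j)-1}.
\]
By Lemma \ref{boundary},
\[
\Phi(Y)=\pm\prod_j\zeta_j^{h(v^j)}\prod_{i<j}(\zeta_i-\zeta_j)^{N(v^i,v^j)} .
\]
Contributing distributions exist, and the sign is the same for all of them,
since they all put the same values into each $Y_{c,i}$. Comparison with
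\eqref{defA} completes the proof.
\end{proof}

\section{Two-particle interpolation}

Let $\sigma$ be a sum of two non-zero types. Put $\bar u=\sigma-u$ and
\[
B=\{u\in\Z^{r-1};\ 0\le u_i\le\sigma_i\},\qquad
\Omega=\{u\in B;\ u,\bar u\in\cP\}.
\]
For $u\in\Omega$, let $\bm(u)$ be the list formed by the non-zero members of
the pair $u,\bar u$. Let $\delta_i(u)$, $o_i(u)$ and $\rho(u)$ be the numbers
of Section \ref{pairs} for the pair $(v,w)=(u,\bar u)$. Set
\[
\ell(u)=A_{u\bar u}+[\![u\prec\bar u]\!].
\]
By Lemma \ref{blocks},
\begin{equation}\label{codegree}
|\sigma|-\ell(u)=
\begin{cases}
\rho(u)-\kappa(u,\bar u)+1& (u\succ\bar u),\\
\rho(u)-\kappa(\bar u,u)& (u\prec\bar u),\\
0& (u=\bar u).
\end{cases}
\end{equation}

\subsection{A basis of functions on $\Omega$}

\begin{lem}\label{newton}
There are polynomials $Q_u$ $(u\in\Omega)$ on $\C^{r-1}$ with
$\deg Q_u\le|\sigma|-\ell(u)$ whose restrictions to $\Omega$ are linearly
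independent.
\end{lem}

\begin{proof}
We define a total order on $\Omega$, and polynomials $Q_u=Q'_uQ''_u$ that
vanish at all points smaller than $u$ but not at $u$.

For $y\in\Omega$ put $H(y)=h(y)+h(\bar y)$ and $R_i(y)=d_i(y)+d_i(\bar y)$.
The definitions give the following facts.
\begin{itemize}
\item The difference $R_i(y)-H(y)$ does not depend on $y$.
\item We have $|\delta_i(y)|\le R_i(y)$. Moreover $\delta_i(y)=R_i(y)$ if and
only if $d_i(\bar y)=0$, and $\delta_i(y)=-R_i(y)$ if and only if $d_i(y)=0$.
\item Each $\delta_i(y)-\delta_j(y)$ is an affine function of $y$, and its
parity is constant on $\Omega$.
\end{itemize}
The \emph{class} of $y$ is the triple
\[
\bigl(H(y),\ -\tau(y)-\tau(\bar y),\ \tau(y)-\tau(\bar y)\bigr).
\]
Classes are ordered lexicographically, and points are compared first by their
classes.

\emph{Step 1: separating the classes.}
Fix $u$, and put $a=\tau(u)$ and $\bar a=\tau(\bar u)$. Let
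\[
L(y)=\delta_{\bar a}(y)-\delta_a(y),\qquad
R=L(u)=R_a(u)+R_{\bar a}(u)=|\delta_a(u)|+|\delta_{\bar a}(u)| .
\]
If $a=\bar a$, then $R=0$. If $a<\bar a$, then $\delta_a(u)<0$, and if
$a>\bar a$, then $\delta_{\bar a}(u)>0$. Let $Q'_u$ be the product of the
factors $L-j$ over the integers $-R\le j<R$ with $j\equiv R\pmod 2$, omitting
$j=-R$ if $a<\bar a$. Then $Q'_u(u)\ne0$ and
\[
\deg Q'_u\le R-[\![a<\bar a]\!].
\]

Suppose that $H(y)\le H(u)$ and $Q'_u(y)\ne0$. Since
\[
|L(y)|\le R_a(y)+R_{\bar a}(y)=R+2\bigl(H(y)-H(u)\bigr)\le R,
\]
either $L(y)=R$, or else $a<\bar a$ and $L(y)=-R$. In both cases $H(y)=H(u)$.
In the first case $d_a(y)=d_{\bar a}(\bar y)=0$, so $\tau(y)\le a$ and
$\tau(\bar y)\le\bar a$. In the second case, likewise, $\tau(y)\le\bar a$ and
$\tau(\bar y)\le a$. Either way the class of $y$ is not smaller than that of
$u$. Thus $Q'_u$ vanishes on all smaller classes.

\emph{Step 2: the order within a class.}
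Let $C$ be the set of points in the class of $u$. On $C$ the functions
$\delta_a$ and $\delta_{\bar a}$ are constant. So each $\delta_i$ agrees on
$C$ with an affine function $L_i$ and has constant parity there. The
$\delta_i$ separate the points of $C$.

Take $y\in C$. Let $a-1,\dots,a-\pi$ be the indices that precede $a$ in its
block, and let $\bar a-1,\dots,\bar a-\bar\pi$ be those that precede $\bar a$
in its block. A list is empty if $\delta_a=0$, respectively
$\delta_{\bar a}=0$. Call the indices in these two lists \emph{backward}, and
the remaining indices other than $a,\bar a$ \emph{forward}. Since
$\delta_a\le0\le\delta_{\bar a}$, no block contains both $a$ and $\bar a$. If
$i$ is forward, then $i-1$ is not backward.

Two points of $C$ are compared first by the sequence
$(|\delta_{a-1}|,\dots,|\delta_{a-\pi}|)$, and then by
$(|\delta_{\bar a-1}|,\dots,|\delta_{\bar a-\bar\pi}|)$. Both comparisons are
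lexicographic, and a proper initial segment counts as smaller. If these
sequences agree, the two points have the same forward indices. We then take
the first forward index $i$, in the order $a+1,\dots,a+r-1$, at which the
values of $\delta_i$ differ. These values are compared by absolute value, and
if the absolute values are equal, the value with the \emph{preferred} sign is
the smaller one. The preferred sign at $i$ is as follows.
\begin{itemize}
\item It is $+$ if $a>\bar a$, and $-$ if $a<\bar a$.
\item If $a=\bar a$, it is the sign of the first non-zero number among
$\delta_{a+1},\dots,\delta_{i-1}$, and it is $-$ if there is no such number.
\end{itemize}
This defines a total order on $C$.

\emph{Step 3: separating the points of a class.}
From now on $\delta_i$, $o_i$ and the words backward and forward refer to $u$.
Let $Q''_u$ be the product of the factors $L_i-j$ over the following pairs
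$(i,j)$, where always $j\equiv\delta_i\pmod2$.
\begin{itemize}
\item The index $i$ is backward, $|j-\delta_{i+1}|\le s_{i+1}$, and
$\eta j<|\delta_i|$, where $\eta$ is the sign of $\delta_i$.
\item The index $i$ is forward, $|j-\delta_{i-1}|\le s_i$, and $j$ is smaller
than $\delta_i$ in the order used at $i$ in Step 2.
\end{itemize}
Then $Q''_u(u)\ne0$. Let $y\in C$ be smaller than $u$. Suppose first that the
comparison is decided by one of the two backward sequences. Then there is a
backward index $i$ of $u$ such that $\delta_{i+1}(y)=\delta_{i+1}$, and the
sequence of $y$ either stops before $i$ or has a smaller entry at $i$. In both
cases $\eta\delta_i(y)<|\delta_i|$, because the opposite inequality would give
$o_{i+1}(y)\ge o_{i+1}>0$ and an entry that is not smaller. By \eqref{step},
one of the factors with index $i$ vanishes at $y$. Suppose next that the
comparison is decided at a forward index $i$. Then
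$\delta_{i-1}(y)=\delta_{i-1}$, and by \eqref{step} again a factor with index
$i$ vanishes at $y$. So $Q''_u(y)=0$.

\emph{Step 4: the degree.}
For a backward index $i$ we have $|\delta_{i+1}|-s_{i+1}\le\eta j<|\delta_i|$,
so there are at most $|\delta_i|-o_{i+1}$ factors. In the same way, a forward
index with $o_i>0$ gives at most $|\delta_i|-o_i$ factors. A forward index
with $o_i=0$ gives at most $|\delta_i|$ factors, and at most $|\delta_i|-1$ if
$\delta_i$ is non-zero and has the preferred sign.

Each non-zero $o_i$ is subtracted exactly once in this count: at $i$ if $i$ is
forward, and at the backward index $i-1$ otherwise. The forward indices with
$o_i=0$ and $\delta_i\ne0$ are the first indices of the blocks containing
neither $a$ nor $\bar a$. Let $\mu$ be the number of these blocks that have
the preferred sign at their first index. Then
\[
\deg Q_u\le\rho(u)-[\![a<\bar a]\!]-\mu .
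\]
We evaluate $\mu$ by Lemma \ref{blocks}.
\begin{itemize}
\item If $a>\bar a$, then $u\succ\bar u$. The index $\bar a$ lies in a
positive block, so $\mu=\kappa(u,\bar u)-1$.
\item If $a<\bar a$, then $u\prec\bar u$. The index $a$ lies in a negative
block, so $\mu=\kappa(\bar u,u)-1$.
\item If $a=\bar a$ and $u\succ\bar u$, then the first block after $a$ is
positive. All positive blocks except this one are counted, so
$\mu=\kappa(u,\bar u)-1$.
\item If $a=\bar a$ and $u\prec\bar u$, then the first block after $a$ is
negative. All negative blocks are counted, so $\mu=\kappa(\bar u,u)$.
\end{itemize}
If $u=\bar u$, then $\rho(u)=0$. In every case the bound agrees with
\eqref{codegree}.
\end{proof}

\subsection{Orders of vanishing}
Let $f$ be a polynomial in $\sigma_i$ variables of each colour $i$, symmetric
in each colour, and let $\zeta\in\C$. For $y\in B$, denote by
$f(y;\varepsilon)$ its value when $y_i$ variables of colour $i$ are equal to
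$\zeta+\varepsilon$ and all the others are equal to $\zeta$. We can write $f$
as a polynomial in the power sums $\sum_j(x^{(i)}_j-\zeta)^n$ with $n\ge1$,
and these take the values $y_i\varepsilon^n$. Hence
\begin{equation}\label{taylor}
\text{the coefficient of $\varepsilon^n$ in $f(y;\varepsilon)$ is a polynomial
in $y$ of degree $\le n$.}
\end{equation}

\begin{lem}\label{minimal}
Let $v\in\Omega$ with $v\succeq\bar v$. Suppose that a polynomial $P$ of
degree less than $A_{v\bar v}$ vanishes on $B\setminus\Omega$ and at all
$y\in\Omega$ with $\bm(y)>\bm(v)$. Then $P(v)=0$.
\end{lem}

\begin{proof}
Let $u\in\Omega$ with $u\succeq\bar u$. By Proposition \ref{lower} there is
$f\in\Gamma_{\bm(u)}$ with $\varphi_{\bm(u)}(f)=G_{\bm(u)}$. Take $\zeta=1$,
and let $P_u(y)$ be the coefficient of $\varepsilon^{A_{u\bar u}}$ in
$f(y;\varepsilon)$. By \eqref{taylor}, $\deg P_u\le\ell(u)$. The polynomial
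$P_u$ vanishes on $B\setminus\Omega$ by \eqref{level}, it vanishes at all $y$
with $\bm(y)>\bm(u)$, and it equals $\pm1$ at $u$ and at $\bar u$. (If $u$ or
$\bar u$ is zero, recall that $A_{u\bar u}=0$.) If $u\ne\bar u$, let
$P_{\bar u}$ be the product of $P_u$ and an affine function vanishing at $u$
but not at $\bar u$. Then $\deg P_{\bar u}\le\ell(\bar u)$.

List the points of $\Omega$ in decreasing order of $\bm(u)$, with $u$ before
$\bar u$ when $u\succ\bar u$. Each $P_u$ is non-zero at $u$ and zero at all
earlier points. Assume that $P(v)\ne0$, and replace $P_v$ by $P$. The family
$(P_u)$ is still triangular, so it is a basis of the functions on $\Omega$. By
Lemma \ref{newton} we now have
\begin{equation}\label{total}
\sum_{u\in\Omega}\deg P_u+\sum_{u\in\Omega}\deg Q_u<|\sigma|\cdot\#\Omega .
\end{equation}

Consider the numbers
\[
(P_u,Q_{u'})=\sum_{y\in B}(-1)^{|y|}\prod_i\binom{\sigma_i}{y_i}\,
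P_u(y)Q_{u'}(y).
\]
Only the points of $\Omega$ contribute, and both families are bases of the
functions on $\Omega$. So the matrix of these numbers is invertible. On the
other hand, the sum is a finite difference of order $|\sigma|$, so it vanishes
if $\deg P_u+\deg Q_{u'}<|\sigma|$. By \eqref{total}, every term in the
expansion of the determinant contains such a factor. This is a contradiction.
\end{proof}

\begin{prop}\label{upper}
We have $\varphi_\bm(\Gamma_\bm)\subset G_\bm\cS_\bm$.
\end{prop}

\begin{proof}
Let $f\in\Gamma_\bm$. Consider a particle of type $v$ at the position
$\zeta_j$. It has $V=v_1+\dots+v_i$ variables of colours $\le i$. By
\eqref{initial}, every monomial of $f$ contains at least $V-\beta_i$ of them.
Hence $\zeta_j^{h(v)}$ divides $\varphi_\bm(f)$.

Next consider two particles of types $v\succeq w$, and put $\sigma=v+w$. Fix
the positions of all other particles, and fix $\zeta\in\C$. Form
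$f(y;\varepsilon)$ from the variables of the two chosen particles. It vanishes
for $y\in B\setminus\Omega$ by \eqref{level}. It also vanishes if
$\bm(y)>\bm(v)$, because then $\bm-\bm(v)+\bm(y)>\bm$. By \eqref{taylor} and
Lemma \ref{minimal}, $f(v;\varepsilon)$ is divisible by
$\varepsilon^{A_{vw}}$. So $\varphi_\bm(f)$ is divisible by the $A_{vw}$-th
power of the difference of the two positions.

The factors found in this way are pairwise coprime, and their product is
$G_\bm$.
\end{proof}

\section{Fermionic formula}

Regard $A$ as a matrix indexed by $\cP^\times$, and put
$\mathbf h=(h(v))_{v\in\cP^\times}$. The degree of $G_\bm$ is
\[
\mathcal E(\bm)=\tfrac12\bigl({}^t\bm A\bm-(\mathrm{diag}A)\cdot\bm\bigr)
+\mathbf h\cdot\bm ,
\]
and $\ch\cS_\bm=\prod_v(q)_{m_v}^{-1}$. Combining \eqref{decomp} with
Propositions \ref{dual}, \ref{lower} and \ref{upper}, we arrive at the main
result.

\begin{thm}\label{main}
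For all $k\ge1$, $r\ge2$ and $0\le b_0\le\dots\le b_{r-2}\le k$,
\[
\chi_{k,r;\bb}(q,z)=\sum_{\bm\in\Z_{\ge0}^{\cP^\times}}
\frac{q^{\frac12({}^t\bm A\bm-(\mathrm{diag}A)\cdot\bm)+\mathbf h\cdot\bm}}
{\prod_{v}(q)_{m_v}}\;z^{\sum_vm_vv},
\]
where $A$ is the matrix \eqref{defA} and
$h(v)=\max\bigl(0,\ v_1-b_0,\ \dots,\ v_1+\dots+v_{r-1}-b_{r-2}\bigr)$.
\end{thm}

\noindent\emph{Example.}
For $r=2$ we get $A_{vw}=2\min(v,w)$ and $h(v)=(v-b_0)_+$, which is the
Andrews--Gordon sum. Now let $r=3$, $k=2$ and $\bb=(1,1)$. This is the first
case in which the formula of \cite{J} has several terms. With the types listed
as $(1,0),(0,1),(2,0),(1,1),(0,2)$,
\[
A=\begin{pmatrix}
2&1&2&2&1\\ 1&2&1&2&2\\ 2&1&4&3&2\\ 2&2&3&4&3\\ 1&2&2&3&4
\end{pmatrix},\qquad \mathbf h=(0,0,1,1,1).
\]

\medskip
We now pass to the whole module. Let $\theta_i$ be the root of $e_{i+1,1}$,
and let $\delta$ be the null root. The $\theta_i$ form a basis of the root
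lattice, with $(\theta_i,\theta_j)=\langle i,j\rangle$ and
$(\Lambda,\theta_i)=-\beta_i$. In characters we write $q^dz^\bn$ for the
weight $\Lambda+\sum_in_i\theta_i-d\delta$. Let $\mathbf 1_i$ be the $i$-th
unit vector. Call the types $k\mathbf 1_1,\dots,k\mathbf 1_{r-1}$ \emph{pure}.

\begin{cor}\label{full}
For every dominant integral weight $\Lambda$ of level $k\ge1$,
\[
\ch L(\Lambda)=\frac1{(q)_\infty^{r-1}}\sum_\bm
\frac{q^{\mathcal E(\bm)}\,z^{\sum_vm_vv}}
{\prod_{v\text{ not pure}}(q)_{m_v}},
\]
where $m_v$ runs over $\Z$ if $v$ is pure and over $\Z_{\ge0}$ otherwise.
\end{cor}

\begin{proof}
The translation by $\theta_i$ in the affine Weyl group acts on weights by
\[
T_i:\ q^dz^\bn\longmapsto q^{d+|\bn|+n_i+k-\beta_i}z^{\bn+k\mathbf 1_i}.
\]
Put $T=T_1\cdots T_{r-1}$. Primc proved that every weight space of
$L(\Lambda)$ is spanned by translates of vectors of $W(\Lambda)$ (\cite{P};
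see \cite[Proposition 12]{T1}). Precisely,
$\dim L(\Lambda)_\mu=\dim W(\Lambda)_{T^n\mu}$ for each weight $\mu$ and all
sufficiently large $n$.

Let $v=k\mathbf 1_i$. Then $h(v)=k-\beta_i$ and $N(v,w)=|w|+w_i$. The sequence
$t_j(v)$ is constant for $i\le j<i+r$, which implies $\kappa(v,w)\le1$ and
$\kappa(w,v)\le1$. By Lemma \ref{blocks}, $A_{vw}=|w|+w_i$ for all $w$. Hence
$T_i$ acts on $q^{\mathcal E(\bm)}z^{\sum_w m_ww}$ by increasing $m_v$ by one.
By Theorem \ref{main},
\[
T^{-n}\chi_{k,r;\bb}=\sum_\bm
\frac{q^{\mathcal E(\bm)}\,z^{\sum_vm_vv}}
{\prod_{v\text{ pure}}(q)_{m_v+n}\prod_{v\text{ not pure}}(q)_{m_v}},
\]
where $m_v\ge-n$ for pure $v$. Every coefficient of every summand is
non-negative and non-decreasing in $n$, so we may let $n\to\infty$ term by
term.
\end{proof}

\section{Another fermionic formula}

The sum in Theorem \ref{main} has $\binom{k+r-1}{k}-1$ variables. Most of the
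summations can be carried out. With $n_{c,i}$ as in Section 6 and
$n_c=\sum_in_{c,i}$, Lemma \ref{boundary} and \eqref{defA} give
\begin{equation}\label{split}
\mathcal E(\bm)=\sum_c\binom{n_c}2+\sum_{c,i}\binom{n_{c,i}}2
+\sum_{\beta_i<c}n_{c,i}+\sum_{v\succ w}(\kappa(v,w)-1)m_vm_w .
\end{equation}
For $0\le a<r$, let $\nu^a_{i,c}$ be the number of particles with $\tau=a$ and
$t_i\ge c$. Here $a\le i<a+r$ and $\beta_a\le c\le\beta_a+k$. Then
$\nu^a_{i,\beta_a}$ is the number $M_a$ of particles with $\tau=a$, and
$\nu^a_{a,c}=0$ for $c>\beta_a$.

These numbers determine all the $n_{c,i}$. By \eqref{euler} they also
determine the part of the last sum in \eqref{split} with
$\tau(v)\ne\tau(w)$. The rest is summed by the next lemma, in which
$\qbin nj=(q)_n/\bigl((q)_j(q)_{n-j}\bigr)$. Its proof follows the same
pattern as the expansion of generalized Gaussian multinomials in
\cite[Section 3]{HLO}.

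\begin{lem}\label{partial}
Fix $a$ and an array $\nu=\nu^a$ that comes from some $\bm$. Summing over the
multiplicities of the types with $\tau=a$ that give this array, we have
\[
\sum\frac{q^{\sum_{v\succ w}(\kappa(v,w)-1)m_vm_w}}{\prod_v(q)_{m_v}}
=\frac1{(q)_{M_a}}\prod_{i=a+1}^{a+r-1}\ \prod_{c=\beta_a+1}^{\beta_a+k}
\qbin{\nu_{i,c-1}-\nu_{i-1,c}}{\nu_{i,c}-\nu_{i-1,c}} .
\]
\end{lem}

\begin{proof}
A type with $\tau=a$ is given by a sequence
$\beta_a=t_a\le t_{a+1}\le\dots\le t_{a+r-1}\le\beta_a+k$. The other
requirements are $t_i\le\beta_i$, $t_i<\beta_i$ for $i\ge r$, and $v\ne0$.
They are enforced by $\nu$, so we may sum over all such sequences.

Ask of each particle the questions ``is $t_i\ge c$?'', in the lexicographic
order of $(i,c)$. The answer is not forced by the earlier answers exactly when
$t_{i-1}<c\le t_i+1$. In that case call the question \emph{open}. It is open
for $\nu_{i,c-1}-\nu_{i-1,c}$ particles, and $\nu_{i,c}-\nu_{i-1,c}$ of them
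answer yes.

Let $v\succ w$. Consider the questions that are open for both, and to which
$v$ answers no and $w$ answers yes. They correspond to the indices $i$ with
$t_{i-1}(w)\le t_i(v)<t_i(w)$, that is, to the first indices of the positive
blocks. The earliest of them is the first question on which $v$ and $w$
differ. So $\kappa(v,w)-1$ counts those that are asked after $v$ and $w$ have
been distinguished.

At a given question, group the particles for which it is open according to
their earlier answers. Let the groups have sizes $l_1,l_2,\dots$, listed in
decreasing order of type, and let $j_1,j_2,\dots$ be the numbers answering
yes. The $q$-Vandermonde identity gives
\[
\sum_{j_1+j_2+\dots=J}\
\frac{q^{\sum_{\alpha<\alpha'}(l_\alpha-j_\alpha)j_{\alpha'}}}
{\prod_\alpha(q)_{j_\alpha}(q)_{l_\alpha-j_\alpha}}
=\frac1{\prod_\alpha(q)_{l_\alpha}}\qbin{l_1+l_2+\cdots}{J}.
\]
Applying it to all the questions, from the last to the first, proves the
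lemma.
\end{proof}

For every $\bb$ this turns Theorem \ref{main} into a positive sum in at most
$kr^2$ variables. For $\bb=(k,\dots,k)$ all types have $\tau=0$, and only
$k(r-1)$ variables remain.

\begin{thm}\label{vacuum}
We have
\[
\chi_{k,r;(k,\dots,k)}(q,z)=\sum_\nu
\frac{q^{\sum_c\binom{\nu_{r-1,c}}2}}{(q)_{\nu_{r-1,1}}}
\prod_{i=1}^{r-1}\prod_{c=1}^k z_i^{n_{c,i}}q^{\binom{n_{c,i}}2}
\qbin{\nu_{i,c-1}-\nu_{i-1,c}}{n_{c,i}} .
\]
The sum is over the arrays $(\nu_{i,c})_{1\le i<r,\,1\le c\le k}$ of
non-negative integers that weakly increase in $i$ and weakly decrease in $c$.
Here $\nu_{0,c}=0$, $\nu_{i,0}=\nu_{r-1,1}$ and
$n_{c,i}=\nu_{i,c}-\nu_{i-1,c}$.
\end{thm}

After a rearrangement of the factorials, the sum over the arrays with a fixed
last row $\lambda'$ is Kirillov's formula \cite{K} for the modified
Hall--Littlewood polynomial $Q'_\lambda$. Thus Theorem \ref{vacuum} can be
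written as
\[
\chi_{k,r;(k,\dots,k)}(q,z)=\sum_{\lambda:\ \lambda_1\le k}
\frac{q^{\sum_c\binom{\lambda'_c}2}\,Q'_\lambda(z_1,\dots,z_{r-1};q)}
{\prod_c(q)_{\lambda'_c-\lambda'_{c+1}}} .
\]

\section{Discussion}

\subsection{}
The Gordon-type sums in \cite{FJMMT1} for $r=2,3$ use $k(r-1)$
quasi-particles. This is impossible already for $k=2$, $r\ge4$ and
$\bb=(2,\dots,2)$. Suppose that in this case
\[
\chi_{2,r;\bb}(q,z)=\sum_{m_1,\dots,m_M\ge0}
\frac{q^{\mathcal E'(m)}\,z^{\sum_jm_ju^j}}{\prod_j(q)_{m_j}}
\]
for some function $\mathcal E'$ and some non-zero vectors
$u^j\in\Z_{\ge0}^{r-1}$. The coefficient of $z_i$ is $1/(1-q)$, so
$\mathbf 1_i$ occurs exactly once among the $u^j$. By Proposition \ref{dual},
the coefficients of $z_i^3$ and of $z_iz_{i'}z_{i''}$, for distinct colours,
are
\[
\frac{q^2+q^3-q^5}{(q)_3}\qquad\text{and}\qquad\frac{2q-q^2}{(1-q)^3}.
\]
Neither numerator is a power of $q$. Hence $2\cdot\mathbf 1_i$ or
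$3\cdot\mathbf 1_i$ occurs among the $u^j$, and every set of three colours
contains the support of some $u^j$ that involves at least two colours. Choose
a pair of colours in each such support. The pairs not chosen form a
triangle-free graph, so Mantel's theorem gives
\[
M\ge2(r-1)+\lfloor(r-2)^2/4\rfloor .
\]
Theorem \ref{main} has $M=2(r-1)+\binom{r-1}2$. We do not know the minimal
number of quasi-particles in general. Nor do we know whether a formula like
Theorem \ref{vacuum}, with $k(r-1)$ variables, exists for every $\bb$.

\subsection{}
For $r=3$ and $b_1<k$, Section 10.2 of \cite{FJMMT1} describes a candidate for
the graded pieces of the filtration by the powers of $e_1(x)$ and $e_2(x)$,
and leaves open whether it is the right one. It is not. In the notation used
there, take $k=3$, $b_0=b_1=2$, $\lambda=(2)$ and $\mu=(2,1)$. The candidate
is the ideal
\[
(y^{(1)}-y^{(2)})^2(x^{(2)}-y^{(2)})\cdot(x^{(2)},y^{(1)}).
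\]
By \eqref{initial}, every monomial of a function in $F_{(2,3)}$ contains at
least two of any four given variables. So the image of $\varphi_{\lambda,\mu}$
lies in $(x^{(2)},y^{(2)})^2$. The element
$y^{(1)}(y^{(1)}-y^{(2)})^2(x^{(2)}-y^{(2)})$ of the candidate does not lie in
this ideal.

\begin{thebibliography}{FJMMT2}

\bibitem[A]{A}
G. E. Andrews,
\emph{An analytic generalization of the Rogers--Ramanujan identities for odd
moduli}, Proc. Nat. Acad. Sci. USA \textbf{71} (1974), 4082--4085.

\bibitem[AKS]{AKS}
E. Ardonne, R. Kedem and M. Stone,
\emph{Fermionic characters and arbitrary highest-weight integrable
$\widehat{\mathfrak{sl}}_{r+1}$-modules}, arXiv:math/0504364.

\bibitem[DFMM]{DFMM}
I. Dumanski, E. Feigin, I. Makedonskyi and I. Makhlin,
\emph{On reduced arc spaces of toric varieties}, arXiv:2208.10432.

\bibitem[ES]{ES}
G. Ellingsrud and S. A. Str\o mme,
\emph{Towards the Chow ring of the Hilbert scheme of $\mathbb P^2$},
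J. Reine Angew. Math. \textbf{441} (1993), 33--44.

\bibitem[FJLMM]{FJLMM}
B. Feigin, M. Jimbo, S. Loktev, T. Miwa and E. Mukhin,
\emph{Bosonic formulas for $(k,l)$-admissible partitions}, arXiv:math/0107054.

\bibitem[FJMMT1]{FJMMT1}
B. Feigin, M. Jimbo, T. Miwa, E. Mukhin and Y. Takeyama,
\emph{Fermionic formulas for $(k,3)$-admissible configurations},
Publ. RIMS \textbf{40} (2004), 125--162.

\bibitem[FJMMT2]{FJMMT2}
B. Feigin, M. Jimbo, T. Miwa, E. Mukhin and Y. Takeyama,
\emph{Particle content of the $(k,3)$-configurations},
Publ. RIMS \textbf{40} (2004), 163--220.

\bibitem[FS]{FS}
B. Feigin and A. Stoyanovsky,
\emph{Functional models for the representations of current algebras and the
semi-infinite Schubert cells}, Funct. Anal. Appl. \textbf{28} (1994), 55--72.

\bibitem[G]{G}
G. Georgiev,
\emph{Combinatorial constructions of modules for infinite-dimensional Lie
algebras, II. Parafermionic space}, arXiv:q-alg/9504024.

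\bibitem[HKKOTY]{HKKOTY}
G. Hatayama, A. N. Kirillov, A. Kuniba, M. Okado, T. Takagi and Y. Yamada,
\emph{Character formulae of $\widehat{sl}_n$-modules and inhomogeneous paths},
arXiv:math/9802085.

\bibitem[HLO]{HLO}
Y. Huang, K. Lau and K. Ono,
\emph{Rogers--Ramanujan identities from the geometry of $X^a=Y^b$},
arXiv:2609.20567.

\bibitem[J]{J}
M. Jerkovi\'c,
\emph{Character formulas for Feigin--Stoyanovsky's type subspaces of standard
$\widetilde{\mathfrak{sl}}(3,\C)$-modules}, arXiv:1105.2927.

\bibitem[JP]{JP}
M. Jerkovi\'c and M. Primc,
\emph{Quasi-particle fermionic formulas for $(k,3)$-admissible
configurations}, arXiv:1107.3900.

\bibitem[K]{K}
A. N. Kirillov,
\emph{New combinatorial formula for modified Hall--Littlewood polynomials},
Contemp. Math. \textbf{254} (2000), 283--333.

\bibitem[P]{P}
M. Primc,
\emph{Vertex operator construction of standard modules for $A_n^{(1)}$},
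Pacific J. Math. \textbf{162} (1994), 143--187.

\bibitem[T1]{T1}
G. Trup\v cevi\'c,
\emph{Combinatorial bases of Feigin--Stoyanovsky's type subspaces of
higher-level standard $\widetilde{\mathfrak{sl}}(\ell+1,\C)$-modules},
arXiv:0810.5152.

\bibitem[T2]{T2}
G. Trup\v cevi\'c,
\emph{Characters of Feigin--Stoyanovsky's type subspaces of level one modules
for affine Lie algebras of types $A_\ell^{(1)}$ and $D_4^{(1)}$},
arXiv:1002.0348.

\end{thebibliography}

\end{document}
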